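\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\um}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\bplus}{\mathbin{\overline{\oplus}}}
\DeclareMathOperator{\conv}{conv}

\title{On the Hilbert polynomials of a family of\\ phylogenetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite abelian group $G$ and a tree whose nodes have degree $1$ or $3$ determine a projective toric variety, the group-based phylogenetic model. Buczy\'nska and Wi\'sniewski proved that, for $G=\ZZ_2$, the Hilbert polynomial of this variety depends only on the number of leaves. Kubjas asked whether other groups share this property, and computer calculations have ruled out a few small ones. We show that no group with more than two elements has it: the property already fails for trees with eight leaves. The same is true for the Ehrhart polynomials of the associated polytopes.

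The proof compares cosets of a lattice by shifting, so that the counting takes place near the boundary of a simplex. It uses no description of the facets of the polytopes, and it does not require the varieties to be normal.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{flow} on a directed tree, with values in a finite abelian group $G$, assigns an element of $G$ to each edge so that the incoming and outgoing sums agree at every node that is not a leaf. Sturmfels and Sullivant~\cite{SS} used flows to describe the group-based Markov model on a tree $T$ as a projective toric variety $X_{G,T}$. Throughout, $T$ is a \emph{$\{1,3\}$-tree}, meaning that all its degrees are $1$ or $3$.

For $G=\ZZ_2$, Buczy\'nska and Wi\'sniewski~\cite{BW} proved that trees with equally many leaves give varieties with the same Hilbert polynomial, and that these varieties are deformation equivalent. Sturmfels and Xu~\cite{SX} then obtained all of them as degenerations of a single variety. The underlying polytopes also occur in the work of Liu and Osserman~\cite{LO}, and Fernandes, de Pina, Ram\'irez Alfons\'in, and Robins~\cite{FPRR1,FPRR2} proved the invariance bijectively, by nearest neighbor interchanges. We show that $\ZZ_2$ is the only nontrivial group with this invariance.

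\subsection{Hilbert polynomials and Ehrhart polynomials}

Let $q=|G|\ge2$, and let $E$ be the edge set of $T$. The \emph{flow vector} of a flow $\omega$ is the $0/1$ vector in $\ZZ^{E\times G}$ with ones at the pairs $(e,\omega(e))$. The coordinates indexed by $\{e\}\times G$ form the \emph{block} of $e$. Reversing an edge only permutes its block, so the directions are immaterial. The variety $X_{G,T}$ is parametrized by the monomials whose exponents are the flow vectors. Its Hilbert function is
\[
H_T(t):=|\{v_1+\dots+v_t : v_1,\dots,v_t \text{ are flow vectors}\}|.
\]
For large $t$ it agrees with the \emph{Hilbert polynomial} $\chi_T(t)$.

Let $\calP_T$ be the convex hull of the flow vectors. The \emph{Ehrhart polynomial} $L_T(t)$ counts the points of $t\calP_T$ in the lattice that they generate. If $X_{G,T}$ is projectively normal, then $H_T=\chi_T=L_T$.

\begin{example}
Let $G=\ZZ_2$ and let $T$ have three leaves. The four flow vectors are affinely independent, so $H_T(t)=\chi_T(t)=L_T(t)=\binom{t+3}{3}$.\hfill$\square$
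\end{example}

\subsection{Cosets and shifts}

Our technique has a parallel in~\cite{FPRR2}. To study period collapse, its authors leave the polytope whole and split the lattice into cosets. They compare two cosets by a shift, which matches all points except some near the boundary, and then count the unmatched points.

We also split up the vectors counted by $H_T$. Fixing the block of one edge cuts them into slices, each contained in a coset of a fixed lattice. We compare the slices in which all but at most three of the $t$ flows vanish on that edge. For a caterpillar, the comparison sees only the boundary of a simplex. For a more balanced tree, it also sees a sum of squares. We find a combination of shifts in which the boundary cancels and the squares do not. To return from slices to Hilbert polynomials we double the tree, a standard use of reflection positivity (see~\cite{FLS}).

\subsection{Context of the main results}

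Kubjas~\cite{Ku} asked whether the theorem of Buczy\'nska and Wi\'sniewski extends to other group-based models. We state her question as follows.

\begin{question}\label{q:main}
For which finite abelian groups $G$ does $\chi_T$ depend only on the number of leaves of the $\{1,3\}$-tree $T$?
\end{question}

She showed by computer that, for $G=\ZZ_2^2$, the two trees with six leaves have different Hilbert polynomials. Donten-Bury and Micha{\l}ek~\cite{DM} made similar computations for several other small groups. To our knowledge, only finitely many groups had been settled.

Such computations do not extend easily. Dinu and Vodi\v{c}ka~\cite{DV} proved that these varieties are projectively normal exactly when $G$ is one of $\ZZ_2$, $\ZZ_3$, $\ZZ_2^2$, $\ZZ_4$,~$\ZZ_5$,~$\ZZ_7$. For any other group, the values of $H_T$ in small degrees need not be values of $\chi_T$.

A $\{1,3\}$-tree is a \emph{caterpillar} if its nodes of degree $3$ induce a path. We prove the following.

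\begin{thm}[the Hilbert polynomial]\label{thm:main}
If $|G|\ge3$, then some $\{1,3\}$-tree with eight leaves has a Hilbert polynomial different from that of the caterpillar with eight leaves. If moreover $G\not\cong\ZZ_2^2$, the same holds with $n$ leaves, for every multiple $n\ge8$ of $4$.
\end{thm}

\begin{thm}[the Ehrhart polynomial]\label{thm:ehrhart}
Theorem~\ref{thm:main} also holds for $L_T$ in place of $\chi_T$.
\end{thm}

For $\ZZ_2^2$ we use Kubjas's result. All other groups are handled by hand. Together with~\cite{BW}, Theorem~\ref{thm:main} answers Question~\ref{q:main}.

\begin{cor}
A nontrivial group has the property in Question~\ref{q:main} if and only if it is $\ZZ_2$. If $|G|\ge3$, no flat family of subschemes of projective space over a connected base contains all the varieties $X_{G,T}$ with eight leaves.
\end{cor}

\subsection{Paper organization}

Section~\ref{sec:rooted} studies the slices associated with a rooted tree. Section~\ref{sec:tools} introduces the shifts and expresses a difference of Hilbert functions as a sum of squares. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two lemmas, which are proved in Sections~\ref{sec:two} and~\ref{sec:three}. Theorem~\ref{thm:ehrhart} is proved in Section~\ref{sec:ehrhart}, and Section~\ref{sec:further} lists what remains open.

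\section{The structure of rooted $\{1,3\}$-trees}\label{sec:rooted}

A \emph{rooted tree} is a $\{1,3\}$-tree with one distinguished leaf, toward which all edges are directed. The edge at this leaf is the \emph{root edge}, and the \emph{size} of the tree is the number of other leaves. The rooted tree $B\vee C$ is obtained by merging the distinguished leaves of $B$ and $C$ into one node and attaching a new root edge there. The unrooted tree $B|C$ is obtained by fusing their root edges into a single edge. It has as many leaves as the sum of the two sizes.

A \emph{label} is a multiset of $t$ elements of $G$. We identify the set of labels with
\[
\calX_t:=\{x\in\ZZ_{\ge0}^G:\textstyle\sum_a x_a=t\}.
\]
Each block of a sum of $t$ flow vectors is a label. For labels $x$ and $y$, let $x\oplus y$ be the set of labels obtained by matching the elements of $x$ with those of $y$ and adding matched elements.

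Let $A$ be a rooted tree. For $g\in G$, let $Q_g$ consist of the vectors of the flows with value $g$ on the root edge, with the root block deleted. The number of sums of $t$ flow vectors with root block $x$ is
\[
N_A(x):=\Big|\sum_{g\in G}x_gQ_g\Big|,
\]
where $x_gQ_g$ is the $x_g$-fold sumset. If $A$ has size $1$, then $N_A=1$. The next lemma is the usual fiber product description of these models~\cite{BW,Su}.

\begin{lem}[the gluing]\label{lem:glue}
The function $N_A$ is invariant under the translations and the automorphisms of $G$. Moreover,
\[
N_{B\vee C}(u)=\sum_{x\in\calX_t}\ \sum_{y\in x\oplus u}N_B(x)N_C(y)
\quad\text{and}\quad
H_{B|C}(t)=\sum_{u\in\calX_t}N_B(u)N_C(u).
\]
\end{lem}

\begin{proof}
Adding a fixed flow to all flows, or applying an automorphism to them, permutes the coordinates. This gives the invariance.

A sum of $t$ flow vectors on $B\vee C$ consists of a sum on $B$ with root block $x$, a sum on $C$ with root block $y$, and a label $u\in x\oplus y$. All such data occur, by matching the flows on the two sides. Let $\check x$ be obtained by negating the elements of $x$. Then $u\in x\oplus y$ if and only if $y\in\check x\oplus u$, and $N_B(\check x)=N_B(x)$. The first formula follows, and the second is proved in the same way.
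\end{proof}

Call a subset of $G$ \emph{thin} if it lies in a coset of a proper subgroup. In all estimates below, $G$ and the trees are fixed and $t\to\infty$.

\begin{lem}[the slices]\label{lem:slices}
Let $A$ have size $m\ge2$, and let $D=(q-1)(2m-2)$. There is a homogeneous polynomial $V_A$ of degree $D$ on $\IR^G$ with the following properties.
\begin{enumerate}
\item[(a)] $N_A(x)=V_A(x)+O(t^{D-1})$, uniformly for $x\in\calX_t$.
\item[(b)] For $x\ge0$, we have $V_A(x)=0$ if the support of $x$ is thin, and $V_A(x)>0$ otherwise.
\item[(c)] If some coordinates (possibly none) are fixed, then $N_A$ is a polynomial in the others once they are all large enough.
\end{enumerate}
\end{lem}

\begin{proof}
Nathanson and Ruzsa~\cite{NR} proved that, for finite nonempty subsets $S_0,\dots,S_r$ of an abelian semigroup, $|S_0+h_1S_1+\dots+h_rS_r|$ is a polynomial in $h_1,\dots,h_r$ when these are all large. This is (c).

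For nonempty $S\subseteq G$, let $\calL_S$ be the lattice generated by the sets $Q_g-Q_g$ with $g\in S$, and put $\calL=\calL_G$. We claim that $\calL$ has rank $D$, that $\calL_S=\calL$ if $S$ is not thin, and that $\calL_S$ has smaller rank if $S$ is thin.

Write $A=B\vee C$. An element of $Q_g$ is a sum $v+v'$, where $v$ is a flow vector of $B$ with some root value $a$, and $v'$ is a flow vector of $C$ with root value $g-a$. Let $\psi$ be a homomorphism from the ambient lattice to an abelian group, vanishing on $\calL_S$. Then $\psi(v)=f(a)$ and $\psi(v')=f'(g-a)$ for some functions $f,f'$ on $G$, and $f(a)+f'(g-a)$ is independent of $a$ for each $g\in S$. Hence $f'(b+d)-f'(b)$ is independent of $b$ for each $d\in S-S$. The elements $d$ with this property form a subgroup.

If $S$ is not thin, this subgroup is $G$. Then $f(a)+f'(g-a)$ is independent of $a$ for every $g$, so $\psi$ vanishes on $\calL$. Taking for $\psi$ the quotient map by $\calL_S$ gives $\calL_S=\calL$.

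If $S=G$ and $\psi$ is real valued, then $f'-f'(0)$ is a homomorphism $G\to\IR$, so $f'$ and $f$ are constant. By induction on the size, the real functionals vanishing on $\calL$ are those whose coefficients are constant on each of the $2m-2$ blocks. Thus $\calL$ has rank $D$. If $S\subseteq g_0+G'$ for a proper subgroup $G'$, the functional with coefficients $\um_{G'}$ and $-\um_{g_0+G'}$ on the root blocks of $B$ and $C$ vanishes on $\calL_S$ but not on $\calL$. The claim is proved.

Let $V_A(x)$ be the volume of $\sum_gx_g\conv Q_g$, normalized by $\calL$. By Minkowski's theorem it is a homogeneous polynomial of degree $D$, and the claim gives (b). The sumset $\sum_g x_gQ_g$ lies in a single coset of $\calL$. In the affine span of that coset, the number of its points in a convex body of diameter $O(t)$ differs from the volume by $O(t^{D-1})$. Hence $N_A(x)\le V_A(x)+O(t^{D-1})$.

For the reverse inequality we follow Khovanskii~\cite{Kh}. Let $S$ be a set that is not thin. Consider the vectors $\sum_{g\in S}\sum_{v\in Q_g}r_vv$ with $0\le r_v<1$ such that each $y_g=\sum_{v\in Q_g}r_v$ is an integer and the vector lies in the coset containing $\sum y_gQ_g$. There are finitely many of them. As $\calL_S=\calL$, each can be rewritten with integer coefficients having the same sums $y_g$. Let the positive integer $c$ bound the absolute values of these coefficients, over all $S$.

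Given $x$, let $S=\{g:x_g>c|Q_g|\}$. Let $x'_g=x_g-c|Q_g|$ on $S$ and $x'_g=0$ elsewhere, so that $V_A(x')=V_A(x)+O(t^{D-1})$. If $S$ is thin, then $V_A(x')=0$ and we are done. Otherwise, take a point of $\sum x'_g\conv Q_g$ in the coset containing $\sum x'_gQ_g$. Write it with nonnegative real coefficients, rewrite their fractional parts as above, and add $c\sum_{g\in S}\sum_{v\in Q_g}v$. This injects $V_A(x')+O(t^{D-1})$ points into $\sum_{g\in S}x_gQ_g$, a set with at most $N_A(x)$ elements.
\end{proof}

\section{Cosets and shifting tools}\label{sec:tools}

\subsection{Shifts}

Let $g_1,\dots,g_r$ be nonzero elements of $G$, with $r\le3$. We denote by $u=\sh{g_1,\dots,g_r}$ the label consisting of these elements and $t-r$ zeros, and say that $u$ has $r$ \emph{shifts}. The labels in $x\oplus u$ arise by choosing $r$ elements of the multiset $x$ and adding $g_1,\dots,g_r$ to them.

An \emph{arc} of \emph{type} $g$ goes from a \emph{tail} $a\in G$ to the \emph{head} $a+g$. A \emph{routing} of $u$ is a multiset of $r$ arcs of types $g_1,\dots,g_r$. Its \emph{displacement} is the vector $z=\sum(e_{\rm head}-e_{\rm tail})\in\ZZ^G$. Let $Z(u)$ be the set of displacements of routings of $u$. A displacement is \emph{available} at $x$ if it comes from a routing in which at most $x_a$ arcs leave $a$, for each $a$. Thus
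\[
x\oplus u=\{x+z: z\in Z(u)\text{ is available at }x\}.
\]
We write $F_u(x):=|x\oplus u|$ and $z^-_a:=\max\{-z_a,0\}$. The elements $a$ with $z_a<0$ are the \emph{sources} of $z$, those with $z_a>0$ are its \emph{targets}, and $|z^-|:=\sum_az^-_a$.

Call a coordinate of $x$ \emph{small} if it is at most $2$. If $x$ has no small coordinate, every displacement is available. So $F_u$ varies only near the boundary of the simplex.

\subsection{Caterpillars}

Let $C_1$ be the rooted tree of size $1$, and let $C_{j+1}=C_j\vee C_1$. Fix $m\ge2$ and a rooted tree $B$ of size $m$. We compare the two rooted trees
\[
A:=B\vee B\quad\text{and}\quad A':=C_{2m}.
\]
The trees $A|A$, $A|A'$, and $A'|A'$ have $4m$ leaves, and the last one is the caterpillar. From now on,
\[
D:=(q-1)(2m-2),\quad \eps:=t^{2D+q-3},\quad \varphi:=N_B,\quad w:=\varphi^2-N_{C_{2m-1}}.
\]
For a function $F$ on $\calX_t$ and a label $u$, we define the weighted count $\theta(F)$ and the \emph{energy} $\calE(u)$ by
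\[
\theta(F):=\sum_{x\in\calX_t}w(x)F(x),\qquad
\calE(u):=\frac12\sum_{x\in\calX_t}\ \sum_{y\in x\oplus u}\big(\varphi(x)-\varphi(y)\big)^2.
\]

\begin{lem}[the boundary]\label{lem:boundary}
Let $F$ be bounded independently of $t$, and suppose that $F(x)=0$ unless $x$ has at least $j$ small coordinates.
\begin{enumerate}
\item[(a)] We have $\theta(F)=O(\eps t^{2-j})$.
\item[(b)] If also $F(x)=0$ unless $x$ has thin support, then $\theta(F)=O(\eps t^{1-j})$.
\end{enumerate}
Moreover, if $x,y\in\calX_t$ are at bounded distance, then $\varphi(x)-\varphi(y)=O(t^{D-1})$ and $w(x)-w(y)=O(t^{2D-1})$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:slices}, $w=V_B^2-V_{C_{2m-1}}+O(t^{2D-1})$. Both polynomials are homogeneous of degree $2D$ and vanish on labels with thin support. There are $O(t^{q-1-j})$ labels with at least $j$ small coordinates. All the assertions follow.
\end{proof}

\subsection{Key summation}

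We have $y\in x\oplus u$ if and only if $\check x\in\check y\oplus u$, and $\varphi(\check y)=\varphi(y)$. Hence $\varphi(x)^2$ and $\varphi(y)^2$ have the same sum over the pairs with $y\in x\oplus u$. Lemma~\ref{lem:glue} now gives
\[
N_A(u)=\sum_x\varphi(x)^2F_u(x)-\calE(u),\qquad
N_{A'}(u)=\sum_xN_{C_{2m-1}}(x)F_u(x).
\]
Applying Lemma~\ref{lem:glue} once more, we obtain
\begin{align}
H_{A|A}(t)+H_{A'|A'}(t)-2H_{A|A'}(t)&=\sum_{u\in\calX_t}\big(N_A(u)-N_{A'}(u)\big)^2\nonumber\\
&=\sum_{u\in\calX_t}\big(\theta(F_u)-\calE(u)\big)^2.\label{eq:key}
\end{align}

\begin{example}
Let $G=\ZZ_3$ and $t\ge2$. The difference $F_{\sh{1,2}}-F_{\sh{1,1}}$ equals $1$ except at the three vertices of the simplex. So $\theta$ hardly distinguishes $F_{\sh{1,2}}$ from $F_{\sh{1,1}}+F_{\sh{}}$. The energy does distinguish them: the squared lengths of the displacements add up to $36$ for $\sh{1,2}$, to $30$ for $\sh{1,1}$, and to $0$ for $\sh{}$.\hfill$\square$
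\end{example}

\section{The Hilbert polynomial for $\{1,3\}$-trees}\label{sec:main}

\subsection{The lemmas of the two shifts and of the three shifts}

It remains to find a nonzero term in~\eqref{eq:key}. The number of shifts that we use depends on the group.

\begin{lem}[the two shifts]\label{lem:two}
Suppose that $G$ has an element of order at least $3$. For infinitely many $t$, there is a label $u$ with at most two shifts such that $\theta(F_u)\ne\calE(u)$.
\end{lem}

\begin{lem}[the three shifts]\label{lem:three}
Suppose that $2g=0$ for all $g\in G$, and that $q\ge8$. For infinitely many $t$, there is a label $u$ with at most three shifts such that $\theta(F_u)\ne\calE(u)$.
\end{lem}

We postpone their proofs to Sections~\ref{sec:two} and~\ref{sec:three}.

\subsection{Proof of the theorem of the Hilbert polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that~\eqref{eq:key} is positive for infinitely many $t$. Indeed, then $\chi_{A|A}+\chi_{A'|A'}-2\chi_{A|A'}\neq0$, so one of $\chi_{A|A}$ and $\chi_{A|A'}$ differs from the Hilbert polynomial $\chi_{A'|A'}$ of the caterpillar.

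\medskip\noindent\textbf{Case 1.} $G\not\cong\ZZ_2^2$.

As $q\ge3$, one of Lemmas~\ref{lem:two} and~\ref{lem:three} applies, for every $m\ge2$.

\medskip\noindent\textbf{Case 2.} $G\cong\ZZ_2^2$.

Take $m=2$. Then $A|C_2$ and $A'|C_2$ are the two trees with six leaves, whose Hilbert polynomials differ by~\cite{Ku}. By Lemma~\ref{lem:glue}, $N_A\ne N_{A'}$ on $\calX_t$ for all large~$t$.
\end{proof}

\section{Lemma of the two shifts}\label{sec:two}

\subsection{Supporting lemmas}

Define the following functions of a label $x$:
\[
s_a:=\um[x_a\ge1],\qquad \sigma_j:=|\{a:x_a\ge j\}|,\qquad
\Pi_g:=\sum_as_as_{a+g},\qquad \Pi:=\sum_{g\ne0}\Pi_g .
\]

\begin{lem}[the energy]\label{lem:energy}
There is a nonzero positive semidefinite quadratic form $K$ on $\{z\in\IR^G:\sum_az_a=0\}$, invariant under the translations of $G$, such that for any fixed shifts
\[
\calE(u)=\eps\Big(\sum_{z\in Z(u)}K(z)+o(1)\Big).
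\]
\end{lem}

\begin{lem}[the counts]\label{lem:counts}
Let $g,h\ne0$ and $\kappa_g:=K(e_g-e_0)$. Then the following holds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
u&\text{condition}&F_u&\sum_{z\in Z(u)}K(z)\\ \hline
\sh{}&&1&0\\
\sh{g}&&\sigma_1&q\kappa_g\\
\sh{g,g}&2g\ne0&\frac12\Pi+\sigma_2&(q^2+2q)\kappa_g\\
\sh{g,-g}&2g\ne0&\Pi-\Pi_g+\sigma_2+\um[\Pi_g>0]&2q^2\kappa_g\\
\sh{g,g}&2g=0&\frac12(\Pi-\Pi_g)+\sigma_2+\um[\Pi_g>0]&(q^2+2q)\kappa_g\\
\sh{g,h}&g\ne\pm h&\Pi+\sigma_2-\sum_as_as_{a+g}s_{a+h}&q^2(\kappa_g+\kappa_h)-q\kappa_{g+h}
\end{array}
\]
\end{lem}

\subsection{Proof of the lemma of the two shifts}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Suppose that $\theta(F_u)=\calE(u)$ for all large $t$ and all $u$ in the table. The first row gives $\theta(1)=0$. In the second row $F_u$ does not depend on $g$, so all the $\kappa_g$ have a common value $\kappa$. Since $K\ne0$ is semidefinite and invariant under translations, $\kappa>0$.

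Put $\Theta:=\theta/(q\kappa\eps)$, and write $\approx$ for equality up to a term that tends to $0$. Then $\Theta(\sigma_1)\approx1$. Define
\[
c_d:=\Theta\Big(\sum_a(1-s_a)(1-s_{a+d})\Big),\qquad
\bar c:=\sum_{d\ne0}c_d,\qquad \rho:=\Theta(\sigma_2).
\]
Expanding the products and applying Lemma~\ref{lem:boundary}(a) with $j=3$, we find
\begin{gather*}
\Theta(\Pi_d)\approx2+c_d,\qquad \Theta(\Pi)\approx2(q-1)+\bar c,\\
\Theta\Big(\sum_as_as_{a+g}s_{a+h}\Big)\approx3+c_g+c_h+c_{g-h}.
\end{gather*}

If $\Pi_g(x)=0$, then at least $q/2$ coordinates of $x$ vanish. For $q\ge5$, Lemma~\ref{lem:boundary}(a) therefore gives $\Theta(\um[\Pi_g>0])\approx\Theta(1)=0$. If $q\le4$ and $2g\ne0$, then $\Pi_g(x)=0$ also forces a thin support, and Lemma~\ref{lem:boundary}(b) gives the same conclusion. The last four rows of the table now read
\begin{align}
\rho+\tfrac12\bar c&\approx3,\label{eq:a}\\
\rho+\bar c-c_g&\approx4&&(2g\ne0),\label{eq:b}\\
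\rho+\tfrac12\bar c-\tfrac12c_g&\approx4&&(2g=0,\ q\ge5),\label{eq:c}\\
\rho+\bar c-c_g-c_h-c_{g-h}&\approx4&&(g\ne\pm h).\label{eq:d}
\end{align}
Relation~\eqref{eq:a} holds because $G$ has an element of order at least $3$. Put $c:=\frac12\bar c-1$. By~\eqref{eq:a} and~\eqref{eq:b}, we have $c_g\approx c$ whenever $2g\ne0$.

\medskip\noindent\textbf{Case 1.} $q\le4$.

For $G=\ZZ_3$ we get $2c+2=\bar c\approx2c$, which is absurd. For $G=\ZZ_4$ we get $2c+2\approx2c+c_2$. But a label with $x_a=x_{a+2}=0$ has thin support, so $c_2\approx0$ by Lemma~\ref{lem:boundary}(b). This is again a contradiction.

\medskip
Now let $q\ge5$, and let $\nu$ be the number of elements of order $2$. By~\eqref{eq:a} and~\eqref{eq:c}, $c_g\approx-2$ for each of them. Thus $2c+2\approx(q-1-\nu)c-2\nu$. Combining also~\eqref{eq:a} with~\eqref{eq:d}, we obtain
\begin{equation}\label{eq:final}
(q-3-\nu)\,c\approx2(\nu+1)\qquad\text{and}\qquad c_g+c_h+c_{g-h}\approx c\quad(g\ne\pm h).
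\end{equation}

\noindent\textbf{Case 2.} $q\ge5$ is odd, or $G=\ZZ_6$.

There are $g\ne\pm h$ such that $g$, $h$, and $g-h$ all have order at least $3$; in $\ZZ_6$ take $g=1$ and $h=2$. The second relation in~\eqref{eq:final} gives $c\approx0$, contradicting the first.

\medskip\noindent\textbf{Case 3.} $q\ge8$ is even.

Take $g$ of order at least $3$ and $h$ of order $2$. The second relation gives $c\approx2$, and then the first gives $q=2(\nu+1)+2$. But $\nu+1$ is the order of a subgroup of $G$, so it divides $2$. Hence $q\le6$, a contradiction.
\end{proof}

\subsection{Proofs of the supporting lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:energy} (the energy)]
Where all coordinates exceed a suitable constant, every displacement is available, and by Lemma~\ref{lem:slices} the function $\varphi$ is a polynomial with leading part $V_B$. There,
\[
\varphi(x+z)-\varphi(x)=\partial_zV_B(x)+O(t^{D-2}).
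\]
The other $O(t^{q-2})$ labels contribute $O(\eps/t)$ to $\calE(u)$, by Lemma~\ref{lem:boundary}. Passing from a Riemann sum to an integral gives the formula with $K(z)=\frac12\int_\Delta(\partial_zV_B)^2$, where $\Delta$ is the standard simplex with its lattice measure. The form $K$ is invariant by Lemma~\ref{lem:glue}. It is nonzero because $V_B$ vanishes at the vertices of $\Delta$ and is positive in the interior.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counts} (the counts)]
The first two rows are immediate. Two arcs of different types can be placed at $x$ in $\Pi+\sigma_2$ ways, and two arcs of the same type in $\frac12\Pi+\sigma_2$ ways. Distinct routings have distinct displacements, with two exceptions. First, when the types add up to $0$, all closed walks of length two have displacement $0$, which is available exactly when $\Pi_g>0$. Second, when $g\ne\pm h$, the two paths from $a$ to $a+g+h$ have the same displacement, and both can be placed exactly when $s_as_{a+g}s_{a+h}=1$. This gives the column $F_u$.

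Since $\sum_a(e_{a+g}-e_a)=0$, the mixed terms vanish when $K$ is summed over ordered pairs of arcs. So the sum of $K$ over all routings is $q^2(\kappa_g+\kappa_h)$ for different types $g,h$, and $\frac12(2q^2+4q)\kappa_g$ for equal types. Only in the last row is a nonzero displacement repeated, and there we subtract $q\kappa_{g+h}$.
\end{proof}

\section{Lemma of the three shifts}\label{sec:three}

In this section $G$ is a vector space over $\ZZ_2$ with $q\ge8$, and $g,h,k$ are linearly independent. Up to automorphisms, there are eight \emph{kinds} of labels with at most three shifts. They are listed in Lemma~\ref{lem:kinds}.

\subsection{Supporting lemmas}

The affine group of $G$ is $3$-transitive and preserves $w$. Hence the following quantities do not depend on the choice of distinct $a,b,c\in G$:
\begin{gather*}
\alpha_j:=\theta(\um[x_a=j]),\qquad \beta_j:=\theta(\um[x_a=j,\ x_b=0]),\\
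\gamma:=\theta(\um[x_a=x_b=x_c=0]).
\end{gather*}
The \emph{shape} of a displacement $z$ is the partition $\mu$ formed by the nonzero entries of $z^-$. The quantity $p_\mu:=\theta(\um[x\ge z^-])$ depends only on $\mu$, and
\begin{equation}\label{eq:p}
\begin{aligned}
p_1&=p_\emptyset-\alpha_0,& p_2&=p_1-\alpha_1,& p_3&=p_2-\alpha_2,\\
p_{11}&=p_\emptyset-2\alpha_0+\beta_0,\quad& p_{21}&=p_{11}-\alpha_1+\beta_1,\quad& p_{111}&=p_\emptyset-3\alpha_0+3\beta_0-\gamma.
\end{aligned}
\end{equation}
Let $q\,n_\mu(u)$ be the number of elements of $Z(u)$ of shape $\mu$.

\begin{lem}[the eight kinds]\label{lem:kinds}
The nonzero numbers $n_\mu(u)$ are as follows.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|ccccccc}
u&\emptyset&1&2&11&3&21&111\\ \hline
\sh{}&1/q\\
\sh{g}&&1\\
\sh{g,g}&1/q&&1&\frac{q-2}2\\
\sh{g,h}&&1&1&q-3\\
\sh{g,g,g}&&1&&&1&q-2&\frac{(q-2)(q-4)}6\\
\sh{g,g,h}&&1&1&q-3&1&2(q-3)&\frac{(q-4)^2}2\\
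\sh{g,h,g+h}&1/q&&3&\frac{3(q-3)}2&1&3(q-4)&q^2-9q+21\\
\sh{g,h,k}&&1&3&3(q-5)&1&3(q-4)&q^2-9q+22
\end{array}
\]}
We have $\frac1q\theta(F_u)=\sum_\mu n_\mu(u)p_\mu-\ell(u)+O(\eps/t^2)$, where the nonzero losses $\ell(u)$ are
\begin{align*}
\ell\sh{g,h}&=\beta_0-\gamma,& \ell\sh{g,g,h}&=(q-3)(\beta_0-2\gamma)+\beta_1-\gamma,\\
\ell\sh{g,h,g+h}&=3(\beta_0-2\gamma),& \ell\sh{g,h,k}&=3(q-6)(\beta_0-2\gamma)+8\gamma.
\end{align*}
If $x$ has at most one small coordinate, then $z\in Z(u)$ is available at $x$ if and only if $x\ge z^-$.
\end{lem}

\begin{lem}[the energy on a facet]\label{lem:facet}
Give each label $u$ with at most three shifts a real weight $\xi(u)$ that depends only on its kind, and put $\lambda(z):=\sum_{u:\,z\in Z(u)}\xi(u)$. Suppose that
\begin{equation}\label{eq:levels}
\sum_{z:\,z_a=i}\lambda(z)=0\qquad\text{for all }a\in G\text{ and }i\in\ZZ.
\end{equation}
Then, for a constant $\Gamma>0$ and the Euclidean norm $\|\cdot\|$,
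\[
\sum_u\xi(u)\calE(u)=-\frac{\eps}{t}\Big(\Gamma\sum_z\lambda(z)\,|z^-|\,\|z\|^2+o(1)\Big).
\]
\end{lem}

\subsection{Proof of the lemma of the three shifts}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Consider formal real combinations of the eight kinds. By Lemma~\ref{lem:kinds} and~\eqref{eq:p}, each combination has a coefficient for each of
\begin{equation}\label{eq:seven}
p_\emptyset,\ \alpha_0,\ \alpha_1,\ \alpha_2,\ \beta_0,\ \beta_1,\ \gamma.
\end{equation}
We also extend linearly the statistic $\tau(u):=\sum_\mu n_\mu(u)\big(\sum_i\mu_i\big)\big(\sum_i\mu_i^2\big)$. In it, the seven columns of the table have weights $0,1,8,4,27,15,9$.

The coefficients of $\alpha_1$, $\alpha_2$, and $\beta_1$ vanish for each of
\begin{align*}
U_1&=\sh{g,h}-\sh{g,g},\\
U_2&=\tfrac13\big(\sh{g,h,k}-\sh{g,h,g+h}\big),\\
U_3&=6\big(\sh{g,h,g+h}-2\sh{g,g,h}+\sh{g,g,g}+\sh{g,g}\big).
\end{align*}
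Add to each the multiples of $\sh{g}$ and $\sh{}$ that make the coefficients of $\alpha_0$ and $p_\emptyset$ vanish too. The remaining data are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\beta_0&\gamma&\tau\\ \hline
U_1&(q-6)/2&1&q-4\\
U_2&(9-q)/2&2q-17&q-5\\
U_3&3(q^2-8q+17)&-(q^2+12q-58)&6(q^2-12q+27)
\end{array}
\]
The determinant of this matrix is
\[
q^4-30q^3+335q^2-1446q+1896.
\]
Since $8$ divides $q$, it is congruent to $8$ modulo $16$, and so it is not zero. Hence some combination has $\tau=1$ and coefficient zero for all seven quantities in~\eqref{eq:seven}. Spread the coefficient of each kind evenly over its labels to obtain weights $\xi(u)$. By Lemma~\ref{lem:kinds},
\begin{equation}\label{eq:thetaside}
\sum_u\xi(u)\theta(F_u)=O(\eps/t^2).
\end{equation}

The function $\lambda$ is invariant under the affine group. It is also even, because reversing an arc preserves its type. The vanishing of the coefficient of $p_\emptyset$ says that $\sum_z\lambda(z)=0$. The vanishing of the coefficient of $\alpha_j$ says that $\sum_{z_a<-j}\lambda(z)=0$, for $j=0,1,2$. Since $\lambda$ is even and $|z_a|\le3$, condition~\eqref{eq:levels} follows. Evenness also gives
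\[
\sum_z\lambda(z)\,|z^-|\,\|z\|^2=2\sum_z\lambda(z)\,|z^-|\,\|z^-\|^2=2q\tau=2q.
\]
By Lemma~\ref{lem:facet}, $\sum_u\xi(u)\calE(u)=-(2q\Gamma+o(1))\,\eps/t$. For large $t$ this differs from~\eqref{eq:thetaside}.
\end{proof}

\subsection{Proofs of the supporting lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:kinds} (the eight kinds)]
Let $u$ have $r$ shifts. We count up to translation. By Lemma~\ref{lem:boundary}(a), labels with four or more small coordinates only affect the error term, so we ignore them.

\medskip\noindent\emph{Displacements with $|z^-|=r$.}
These are available exactly when $x\ge z^-$. They come from the routings in which no head is a tail. Two arcs of types $d,d'$ with tails $a,b$ violate this condition exactly when $a+b\in\{d,d'\}$. Counting the admissible tails gives the entries of the table; we spell out the shape $111$.

For $\sh{g,g,g}$, we choose three of the $q/2$ pairs $\{a,a+g\}$ and one tail in each. For $\sh{g,g,h}$, put the tail of type $h$ at $0$. The other two tails avoid $\{0,g,h\}$ and do not differ by $g$, which leaves $\binom{q-3}2-(\frac q2-2)=\frac12(q-4)^2$ choices. For three distinct types $g,h,k'$, with $k'\in\{g+h,k\}$, let the tails be $0,b,c$. We need
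\[
b\notin\{0,g,h\}\qquad\text{and}\qquad c\notin\{0,g,k'\}\cup(b+\{0,h,k'\}).
\]
The number of solutions is $(q-3)(q-6)$ plus the number of the nine sums in $\{0,g,k'\}+\{0,h,k'\}$ that lie outside $\{0,g,h\}$. The latter number is $3$ if $k'=g+h$, and $5$ if $k'=k$.

Suppose that two distinct routings of this sort have the same displacement. They have the same tails, heads, and types, and any two of these three data determine an arc. It follows that $r=3$, that the routings share no arc, and that no tail, head, or type is repeated within a routing. So the six arcs form a hexagon whose opposite sides have the same type. For $k'=g+h$, such a hexagon has a head equal to a tail. For $k'=k$, it is a coset of the span of $g,h,k$ with two opposite vertices removed, taken with one of two orientations. Thus $q$ displacements were counted twice, and we subtract $1$ in the last row.

\medskip\noindent\emph{Routings that contain a closed walk.}
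The walk consists of two arcs of equal type, or of three arcs of types $g,h,g+h$. As $q\ge8$, it can be translated away from any three small coordinates. So the displacement is available exactly when $x\ge z^-$. This accounts for the shape $\emptyset$, and for the shape $1$ in the rows $\sh{g,g,g}$ and $\sh{g,g,h}$.

\medskip\noindent\emph{Displacements with $|z^-|=r-1$.}
The tails of a routing form the multiset $z^-+e_d$ for a \emph{transit node} $d$. Let $\calT$ be the set of transit nodes over all routings with displacement $z$. Then $z$ is \emph{lost} at $x$, meaning that $x\ge z^-$ but $z$ is not available, exactly when $x\ge z^-$ and $x_d=z^-_d$ for all $d\in\calT$.

Note that $\theta(\um[x_a=1,\ x_b=x_c=0])=\gamma+O(\eps/t^2)$. To see this, shift the element at $a$ to a fourth coordinate and apply Lemma~\ref{lem:boundary}. Up to $O(\eps/t^2)$, the value of $\theta$ on the event that $z$ is lost is therefore
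\begin{itemize}
\item $0$ if $|\calT|\ge4$, and $\gamma$ if $|\calT|=3$;
\item $\beta_0-|z^-|\gamma$ if $\calT$ consists of two nodes that are not sources;
\item $\beta_1-\gamma$ if $z$ has shape $11$ and $\calT$ consists of a source and a node that is not a source.
\end{itemize}

For $\sh{g,h}$, the displacement goes from $0$ to $g+h$, and $\calT=\{g,h\}$.

For $\sh{g,g,h}$, we have a path from $0$ to $g+h$ and an arc of type $g$ with tail $b\notin\{g,g+h\}$. Here $\calT=\{g,h\}$. The choice $b=0$ has shape $2$, the choice $b=h$ has a source in $\calT$, and there are $q-4$ other choices.

For $\sh{g,h,g+h}$, the displacement is that of two arcs with a common type in $\{g,h,g+h\}$, one of which is traversed in two steps. Equal sources give $3$ displacements per element of $G$, each with two transit nodes that are not sources. Sources in different cosets of $\{0,g,h,g+h\}$ give $\frac32(q-4)$ per element. Distinct sources in one coset give $6$ per coset. In the last two cases $|\calT|=4$.

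For $\sh{g,h,k}$, we have a path from $0$ to $g+h$ and an arc of type $k$ with tail $b\notin\{g+h,k\}$, or one of the two analogous configurations. The other matching of sources with targets has differences $b+k$ and $b+g+h$. It yields a second description of the same displacement exactly when $b\in\{g,h,g+k,h+k\}$. These $12$ descriptions give $6$ displacements, each with $|\calT|=3$. For instance, $\calT=\{g,h,k\}$ for $b=g$, and $\calT=\{g,h,g+h+k\}$ for $b=g+k$. Each of the other $3(q-6)$ displacements has two transit nodes that are not sources, and three of them have shape $2$.

\medskip\noindent\emph{The remaining displacement.}
For $\sh{g,h,k}$, there are six paths from $0$ to $g+h+k$. Three zero coordinates block all of them only when they are the three neighbors of one endpoint. The loss is $2\gamma$.

Adding these contributions gives the table and the losses. No displacement is lost when $x$ has at most one small coordinate, which proves the last assertion.
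\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:facet} (the energy on a facet)]
Write $V=V_B$. Choose $J\ge3$ so that $\varphi$ is a polynomial where all coordinates are at least $J$. Choose $J'\ge J+3$ so that, for every $a$ and every $j<J+6$, it is a polynomial on the layer $x_a=j$ where the other coordinates are at least $J'-3$. The labels with two coordinates below $J'$ contribute $O(\eps/t^2)$, by Lemma~\ref{lem:boundary}. At any other label, Lemma~\ref{lem:kinds} shows that the contribution to $2\sum_u\xi(u)\calE(u)$ is
\begin{equation}\label{eq:local}
\sum_{z:\,x+z\ge0}\lambda(z)\big(\varphi(x+z)-\varphi(x)\big)^2.
\end{equation}

Suppose first that all coordinates are at least $J+3$. By~\eqref{eq:levels}, $\sum_z\lambda(z)z_a^2=0$. By $2$-transitivity and $\sum_bz_b=0$, we then have $\sum_z\lambda(z)z_az_b=0$ for all $a,b$. So the terms of~\eqref{eq:local} that are quadratic in $z$ cancel. The cubic terms cancel because $\lambda$ is even. Hence~\eqref{eq:local} is $O(t^{2D-4})$, and these labels contribute $O(\eps/t^2)$ in total.

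It remains to treat the labels with $x_a=j<J+3$ and all other coordinates at least $J'$. By Lemma~\ref{lem:slices}, on each such layer $\varphi=V+\eta_j$, where $\eta_j$ is a polynomial of degree at most $D-1$ in the other coordinates. Thus
\[
\varphi(x+z)-\varphi(x)=\partial_zV(x)+\eta_{j+z_a}(x)-\eta_j(x)+O(t^{D-2}).
\]
Fix $i=z_a$. Let $z'$ be the orthogonal projection of $z$ to the $(q-2)$-dimensional space $\{y:y_a=0,\ \sum_by_b=0\}$, and let $\nabla_aV$ be the projection of the gradient of $V$. The main term above equals $z'\cdot\nabla_aV(x)$ plus a quantity that depends on $z$ only through $i$.

The stabilizer of $a$ is $2$-transitive on $G\setminus\{a\}$. Together with~\eqref{eq:levels}, this shows that, summing over the $z$ with $z_a=i$, we have $\sum\lambda(z)=0$, $\sum\lambda(z)z'=0$, and
\[
\sum\lambda(z)\,(z'\cdot\nabla_aV)^2=\frac{W_i}{q-2}\|\nabla_aV\|^2,\qquad\text{where } W_i:=\sum\lambda(z)\|z\|^2.
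\]
Hence~\eqref{eq:local} equals $\frac1{q-2}\|\nabla_aV(x)\|^2\sum_{i\ge-j}W_i+O(t^{2D-3})$. Since $\sum_iW_i=0$,
\[
\sum_{j\ge0}\ \sum_{i\ge-j}W_i=-\sum_{i<0}|i|\,W_i=-\sum_z\lambda(z)\,z_a^-\,\|z\|^2.
\]
Summing over the layers and over $a$ gives the lemma with
\[
\Gamma=\frac1{2(q-2)}\int_{\Delta\cap\{x_a=0\}}\|\nabla_aV\|^2,
\]
which does not depend on $a$. The set $G\setminus\{a\}$ is not thin. So $V$ is positive inside this facet of $\Delta$ and zero at its vertices, and $\Gamma>0$.
\end{proof}

\section{The Ehrhart polynomial for $\{1,3\}$-trees}\label{sec:ehrhart}

\begin{proof}[Proof of Theorem~\ref{thm:ehrhart}]
For $\ZZ_2^2$ the varieties are projectively normal~\cite{DV}, so $L_T=\chi_T$. Assume that $G\not\cong\ZZ_2^2$.

Let $\calM$ be the lattice of integer vectors whose blocks $x$ have equal coordinate sums and whose moments $\sum_gx_g\,g$ form a flow. The flow vectors generate $\calM$. Indeed, for three leaves, a homomorphism that vanishes on them is given by three functions with $f(a)+f'(b)=f''(a+b)$. These are affine with a common linear part, so the homomorphism vanishes on $\calM$. For larger trees, integer combinations of flows can be glued along an edge on which their blocks agree. Nonnegative real combinations can be glued too. So membership in $t\calP_T\cap\calM$ is a condition on the three blocks at each node of degree $3$, which we write as $u\in x\bplus y$.

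Replace $N_A(x)$ by the number of points of $\calM$ in the slice of $t\calP_A$ with root block $x$. Lemma~\ref{lem:glue} then holds with $\bplus$ and $L$ in place of $\oplus$ and $H$. The slice is $\sum_gx_g\conv Q_g$. By~\cite{Mc}, the number of lattice points in such a Minkowski sum of lattice polytopes is a polynomial in the nonnegative integers $x_g$, so Lemma~\ref{lem:slices} holds as well. The proof of Theorem~\ref{thm:main} therefore applies once we show that $x\bplus u=x\oplus u$ for the labels $u$ that it uses. In Section~\ref{sec:three}, this is needed only when $x$ has at most three small coordinates.

Let $x+z\in x\bplus u$, where $u$ has $r$ shifts. Then $z$ is the displacement of a \emph{fractional} routing. This is a nonnegative weighting of the arcs, with the prescribed total for each type, such that the weight leaving $a$ is at most $x_a$. Moreover, $\sum_az_a\,a$ is the sum of the shifts. Decompose the routing into cycles and paths from sources to targets. If a path of positive weight passes through $d$, then $x_d\ge z_d^-+1$. We must show that $z$ is available.

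Suppose that $|z^-|=r$. Separating repeated elements, we get a fractional perfect matching, by triples, of the $r$ sources, $r$ targets, and $r$ types. It contains $r-1$ disjoint triples. This is clear for $r\le2$. For $r=3$, if every triple of positive weight met a given one, of weight $\delta>0$, the total weight would be at most $3-2\delta$. The three remaining elements form an arc, by the condition on $\sum_az_a\,a$.

Suppose that $z=0$ and $r>0$. If $r=2$, a cycle of positive weight gives $\Pi_g>0$. If $r=3$, then $u=\sh{g,h,g+h}$, and $z$ is available by the proof of Lemma~\ref{lem:kinds}.

Suppose that $|z^-|=1<r$. The kinds $\sh{g,g,g}$ and $\sh{g,g,h}$ are covered by the same proof. In all other cases, every path from the source to the target has length at least $r$. Hence those of positive weight have length exactly $r$, and each is a routing that shows $z$ to be available.

Finally, suppose that $|z^-|=2$ and $r=3$. The paths match the sources with the targets, with nonzero differences that lie in the span of the shifts and add up to their sum. This is impossible for $\sh{g,g,g}$. For $\sh{g,g,h}$ and $\sh{g,h,k}$, the two differences require paths of lengths at least $1$ and $2$. So all paths of positive weight are shortest, and two of them form the required routing. For $\sh{g,h,g+h}$, the two differences are equal, so $z\in Z(u)$. If $|\calT|=4$, then $z$ is available. Otherwise $z$ has a single source and a single target. The arc joining them has weight at most $1$, so some path passes through $\calT$, and again $z$ is available.
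\end{proof}

\section{Further research directions}\label{sec:further}

Our argument uses labels with a bounded number of shifts, and so it does not tell which coefficient of $\chi_T$ changes with the tree.

\begin{question}
If $|G|\ge3$, does the degree of $X_{G,T}$ already depend on the shape of $T$?
\end{question}

Doubling the tree twice restricts us to multiples of $4$. The first two trees with equally many leaves have six leaves, and we have not compared them for general $G$.

\begin{question}
If $|G|\ge3$, does Theorem~\ref{thm:main} hold for every $n\ge6$? More strongly, does $\chi_T$ determine $T$ up to isomorphism?
\end{question}

\begin{thebibliography}{99}

\bibitem{BW} W.~Buczy\'nska and J.~A. Wi\'sniewski. On geometry of binary symmetric models of phylogenetic trees. \emph{J. Eur. Math. Soc.} 9 (2007), 609--635.

\bibitem{DV} R.~A. Dinu and M.~Vodi\v{c}ka. Classification of normal phylogenetic varieties for tripods. arXiv:2309.05301.

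\bibitem{DM} M.~Donten-Bury and M.~Micha{\l}ek. Phylogenetic invariants for group-based models. \emph{J. Algebr. Stat.} 3 (2012), 44--63.

\bibitem{FPRR1} C.~G. Fernandes, J.~C. de Pina, J.~L. Ram\'irez Alfons\'in, and S.~Robins. Cubic graphs, their Ehrhart quasi-polynomials, and a scissors congruence phenomenon. \emph{Discrete Comput. Geom.} 65 (2021), 227--243.

\bibitem{FPRR2} C.~G. Fernandes, J.~C. de Pina, J.~L. Ram\'irez Alfons\'in, and S.~Robins. On the period collapse of a family of Ehrhart quasi-polynomials. arXiv:2104.11025.

\bibitem{FLS} M.~Freedman, L.~Lov\'asz, and A.~Schrijver. Reflection positivity, rank connectivity, and homomorphism of graphs. \emph{J. Amer. Math. Soc.} 20 (2007), 37--51.

\bibitem{Kh} A.~G. Khovanskii. Newton polyhedron, Hilbert polynomial, and sums of finite sets. \emph{Funct. Anal. Appl.} 26 (1992), 276--281.

\bibitem{Ku} K.~Kubjas. Hilbert polynomial of the Kimura 3-parameter model. \emph{J. Algebr. Stat.} 3 (2012), 64--69.

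\bibitem{LO} F.~Liu and B.~Osserman. Mochizuki's indigenous bundles and Ehrhart polynomials. \emph{J. Algebraic Combin.} 23 (2006), 125--136.

\bibitem{Mc} P.~McMullen. Valuations and Euler-type relations on certain classes of convex polytopes. \emph{Proc. London Math. Soc.} 35 (1977), 113--135.

\bibitem{NR} M.~B. Nathanson and I.~Z. Ruzsa. Polynomial growth of sumsets in abelian semigroups. \emph{J. Th\'eor. Nombres Bordeaux} 14 (2002), 553--560.

\bibitem{SS} B.~Sturmfels and S.~Sullivant. Toric ideals of phylogenetic invariants. \emph{J. Comput. Biol.} 12 (2005), 204--228.

\bibitem{SX} B.~Sturmfels and Z.~Xu. Sagbi bases of Cox--Nagata rings. \emph{J. Eur. Math. Soc.} 12 (2010), 429--459.

\bibitem{Su} S.~Sullivant. Toric fiber products. \emph{J. Algebra} 316 (2007), 560--577.

\end{thebibliography}

\end{document}
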